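\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[left=25truemm, right=25truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\St}{\mathbf{SS}}
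\newcommand{\oSt}{\overline{\mathbf{SS}}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fQ}{\mathfrak{Q}}

\title{Stark Systems for Arbitrary Galois Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define framed Stark systems for a Galois representation over a complete noetherian local ring with finite residue field. They use all unramified primes, and they extend the Stark systems of Mazur--Rubin and Sakamoto. With no assumption on the Galois image, the Selmer structure or the residue characteristic, we prove that they form a free module of rank one, and that a basis gives all the Fitting ideals of the framed dual Selmer module and the isomorphism class of the dual Selmer group. We then find the exact obstruction to Sakamoto's theorem for Stark systems on auxiliary primes. For every odd $p$ it can be non-zero for a residually absolutely irreducible representation. Over a $\bZ_p$-extension it is finite for every semisimple representation.
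\end{abstract}

\maketitle

\section{Introduction}

Stark systems were introduced by B. Mazur and K. Rubin \cite{MR2} and by T. Sano \cite{San} as a higher rank companion of the Kolyvagin systems of \cite{MR1}. A Stark system is a compatible family of elements in exterior powers of Selmer groups relaxed at auxiliary primes. Its divisibility measures the dual Selmer group.

To recall what is known, we fix some notation. Let $K$ be a number field and $(R,\fm)$ a complete noetherian local ring with finite residue field of characteristic $p$. Let $T$ be a free $R$-module of rank $d\geq 1$ with a continuous, finitely ramified $G_K$-action, and let $\cF$ be a Selmer structure on $T$. Writing $(-)^\vee$ for the Pontryagin dual, put
\[
A:=T^\vee(1),\qquad X:=H^1_{\cF^*}(K,A)^\vee,\qquad H_0:=H^0(K,A)^\vee .
\]
R. Sakamoto proved in \cite[Theorems 5.4 and 5.6]{Sak} that the module of Stark systems is free of rank one, that it commutes with base change, and that the ideals $I_i(\epsilon)$ attached to a basis $\epsilon$ are the Fitting ideals $\Fitt_i(X)$. He assumed that $p$ is odd, that $R$ is Gorenstein, that $\cF$ is cartesian of non-negative core rank, and that the following conditions hold. Here $\cH_\infty$ is obtained from the Hilbert class field by adjoining $\mu_{p^\infty}$ and all $p$-power roots of the units of $K$.
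\begin{itemize}
\item[(H.1)] $T/\fm T$ is irreducible, and neither $T/\fm T$ nor $A[\fm]$ has non-zero invariants.
\item[(H.2)] $T/(\tau-1)T\simeq R$ for some $\tau\in G_{\cH_\infty}$.
\item[(H.3)] $H^1(\cH_\infty(T)/K,T/\fm T)=H^1(\cH_\infty(T)/K,A[\fm])=0$.
\end{itemize}

Closely related results were obtained independently by D. Burns and T. Sano \cite{BS}. Later versions \cite{BSS,Ka,MS} work with a core vertex, that is, a set of auxiliary primes at which the dual Selmer group vanishes and the Selmer group is free. In \cite{Ka,MS} the module of Stark systems is identified with the determinant of a complex, and \cite{MS} allows singular quotients of any rank. A. Angurel \cite{An} treats $\Lambda$-adic Stark systems by the patching method of \cite{Sw}, for $p\geq5$, cartesian $\cF$ and large image. D. Bullach and D. Burns \cite{BB} and R. Xu \cite{Xu} prove divisibilities for Euler systems under weakened hypotheses.

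Two questions remain. Is there a theory of Stark systems which needs none of these assumptions? And exactly when does the theorem hold for Stark systems of the usual kind? This paper answers both.

\subsection*{Framed Stark systems}
A non-zero cohomology class can be trivial at every prime, but a non-zero cocycle cannot vanish on every Frobenius element. We therefore work with cocycles. Let $X^\square$ be the Pontryagin dual of the group of cocycles whose classes lie in $H^1_{\cF^*}(K,A)$. There is an exact sequence
\begin{equation}\label{crowell}
0\to X\to X^\square\xrightarrow{\ \partial\ }T(-1)\to H_0\to 0,
\end{equation}
so $X^\square\simeq X\oplus R^d$ under (H.1). We define framed Stark systems directly over $R$, with no congruence condition on the primes. For \emph{all} $K$, $p$, $R$, $T$ and $\cF$, we prove the following (Theorems \ref{main1} and \ref{main2}).
\begin{itemize}
\item The module of framed Stark systems is free of rank one and commutes with base change.
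\item A basis $\epsilon$ satisfies $I_i(\epsilon)=\Fitt_i(X^\square)$ for every $i$.
\item The values of $\epsilon$ give a presentation of $X$, so they determine $X$ up to isomorphism.
\end{itemize}
If $\pd_RH_0\leq2$, we also obtain a closed formula for every $\Fitt_i(X)$. This condition is automatic if $H^0(K,A)=0$, or if $R$ is a discrete valuation ring or a one-variable Iwasawa algebra. Under the assumptions of \cite{Sak}, every Stark system extends uniquely to a framed one, and we recover the theorems of \cite{Sak} (Remark \ref{recover}).

\subsection*{Stark systems on auxiliary primes}
Next we allow only auxiliary primes of the usual kind. Let $X^\vis\subseteq X$ be the submodule which they detect, and put $Y:=X/X^\vis$. We prove the following (Theorem \ref{main3}).
\begin{itemize}
\item If $R$ is factorial, the Stark systems of top rank always form a free module of rank one.
\item If $\pd_RH_0\leq2$ and $Y$ is torsion, they form a module isomorphic to the fractional ideal $\Fitt_0(Y)^{-1}$, and there is an exact formula for all the ideals $I_i$. If $Y=0$, a basis satisfies $I_i(\epsilon)=\Fitt_i(X)$ for every $i$.
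\item If $H_0=0$, the modules of Stark systems at the finite levels are all free of rank one if and only if $Y=0$.
\end{itemize}
The obstruction $Y$ does occur. For every odd $p$ we give an example in which all the assumptions of \cite{Sak} except (H.3) hold, but the module of Stark systems is not finitely generated, whichever auxiliary primes are used (Example \ref{counter}).

\subsection*{$\Lambda$-adic Stark systems}
For the deformation of a semisimple representation along a $\bZ_p$-extension, we show that the auxiliary primes can be chosen so that $Y$ is finite. Then Stark systems on auxiliary primes give $\Fitt_0(X)$ exactly, and determine the pseudo-isomorphism class of $X$ (Theorem \ref{lambda}). In contrast with \cite[Theorem 6.10]{Sak}, nothing is assumed about the residual representation, the Tamagawa factors or the cohomology at $p$.

\begin{remark}
The construction of a Stark system from a determinant is due to \cite{BS}, and \cite{BB} contains an axiomatic treatment. Relative Fitting ideals appear in \cite{BKS}. Modules such as $X^\square$ are familiar from \cite{Ja}, and the word ``framed'' is borrowed from deformation theory \cite{Ki}. As in the theory of Selmer complexes \cite{Ne}, for a general $\cF$ the Selmer groups are replaced by their extensions by a fixed module (Proposition \ref{duality}). We do not construct framed Stark systems from Euler systems in this paper.
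\end{remark}

\subsection*{Notation}
We keep the notation above. The prime $p$ is arbitrary, and $\Bbbk:=R/\fm$. We put $M^*:=\Hom_R(M,R)$ and $V:=T^*(1)$, so that $V^*=T(-1)$ and $A=V\otimes_RR^\vee$. The letter $S$ denotes a non-zero quotient ring of $R$, and
\[
\Alt^l(M,S):=\Hom_R\Bigl(\bigwedge\nolimits^l_RM,S\Bigr),
\]
which is zero for $l<0$. We write $\Frac(R)$ for the total ring of fractions, and call $M$ torsion if $M\otimes\Frac(R)=0$. If an ideal $I$ contains a non-zero-divisor, then $I^{-1}:=\{\alpha\in\Frac(R)\mid\alpha I\subseteq R\}$. We fix a cofinal sequence $\fm\supseteq J_1\supseteq J_2\supseteq\cdots$ of open ideals, and put $S_j:=R/J_j$.

\section{Preliminaries}

This section contains the linear algebra which we need.

\begin{definition}
A \emph{datum} is a homomorphism $\varphi\colon Q\to P$ of free $R$-modules of finite rank, together with a family $(\xi_q)_{q\in\cQ}$ of elements of $Q^*$. Its \emph{rank} is $r:=\rank P-\rank Q$, and its \emph{module} is $N:=\coker(\varphi^*)$. Let $x_q\in N$ be the class of $\xi_q$.

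A \emph{vertex} is a finite sequence $\fn$ of distinct elements of $\cQ$. We write $\nu(\fn)$ for its length, $\fn\fa$ for the concatenation of disjoint vertices, and $\fn/q$ for $\fn$ with $q$ omitted. Put
\[
\varphi_\fn:=(\varphi,(\xi_q)_{q\in\fn})\colon Q\to P\oplus R^\fn,\qquad M_\fn:=\coker(\varphi_\fn),\qquad N_\fn:=\coker(\varphi_\fn^*)=N/\langle x_q\mid q\in\fn\rangle .
\]
Let $e_q\in M_\fn$ be the class of the basis vector of $R^\fn$ indexed by $q$. Then $M_{\fn q}/Re_q=M_\fn$.
\end{definition}

\begin{definition}
A \emph{Stark system} of rank $\rho\in\bZ$ over $S$ is a family of forms $\epsilon_\fn\in\Alt^{\rho+\nu(\fn)}(M_\fn,S)$ such that permuting $\fn$ multiplies $\epsilon_\fn$ by the sign of the permutation, and
\[
\epsilon_\fn(y)=\epsilon_{\fn q}(y\wedge e_q)\qquad\text{for } y\in\bigwedge\nolimits^{\rho+\nu(\fn)}M_{\fn q}.
\]
These systems form a module $\St_\rho(\cQ,S)$. For $i\geq0$ we put $I_i(\epsilon):=\sum_{\nu(\fn)\leq i}\im(\epsilon_\fn)$.
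\end{definition}

Since $\im(\epsilon_\fn)\subseteq\im(\epsilon_{\fn q})$, it suffices to sum over $\nu(\fn)=i$ when $\cQ$ is infinite.

Fix a basis $u_1,\ldots,u_s$ of $Q$ and a basis of $P$. The formula
\[
\delta_\fn(y_1\wedge\cdots\wedge y_{r+\nu(\fn)}):=\det\bigl(\varphi_\fn(u_1),\ldots,\varphi_\fn(u_s),\widetilde y_1,\ldots,\widetilde y_{r+\nu(\fn)}\bigr)
\]
does not depend on the lifts $\widetilde y_j\in P\oplus R^\fn$. Expansion along the last column shows that $\delta\in\St_r(\cQ,R)$. We call $\delta$ the \emph{determinant system}. For a submodule $N'\subseteq N$, define
\[
\Fitt_i(N,N'):=\sum_{y_1,\ldots,y_i\in N'}\Fitt_0\bigl(N/\langle y_1,\ldots,y_i\rangle\bigr).
\]

\begin{lemma}\label{fitt}
We have $\im(\delta_\fn)=\Fitt_0(N_\fn)$. If $N'$ is the submodule generated by all the $x_q$, then $I_i(\delta)=\Fitt_i(N,N')$. Furthermore, for any submodule $N'$,
\[
\mathrm{Ann}(N/N')^i\,\Fitt_i(N)\subseteq\Fitt_i(N,N')\subseteq\Fitt_i(N)\cap\Fitt_0(N/N').
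\]
In particular, $\Fitt_i(N,N)=\Fitt_i(N)$.
\end{lemma}

\begin{proof}
Both $\im(\delta_\fn)$ and $\Fitt_0(N_\fn)$ are generated by the $s\times s$ minors of $\varphi_\fn$. The ideal $\Fitt_i(N,N')$ is generated by the determinants of $s$ vectors of $Q^*$, of which at most $i$ are arbitrary lifts of elements of $N'$ and the others lie in $\im(\varphi^*)$. By multilinearity we may take the former among lifts of generators of $N'$. This gives the formula for $I_i(\delta)$. For $N'=N$, Laplace expansion shows that we get the ideal of $(s-i)\times(s-i)$ minors of $\varphi$, which is $\Fitt_i(N)$. The first inclusion now follows from multilinearity, and the second is clear.
\end{proof}

We say that a vertex $\fn$ is \emph{full for $S$} if the $x_q$ with $q\in\fn$ generate the same submodule of $N\otimes S$ as the $x_q$ with $q\in\cQ$. Full vertices exist because $R$ is noetherian. They replace core vertices.

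\begin{lemma}\label{product}
If $\fn$ is full for $S$, there is an isomorphism
\[
\St_\rho(\cQ,S)\simeq\prod_{\fb}\Alt^{\rho+\nu(\fn)+\nu(\fb)}(M_\fn,S),
\]
where $\fb$ runs over the finite subsets of $\cQ\setminus\fn$, each with a fixed order. Its component at $\fb=\emptyset$ is $\epsilon\mapsto\epsilon_\fn$. It is compatible with replacing $S$ by a quotient, and $\cQ$ by a subset containing $\fn$.
\end{lemma}

\begin{proof}
We may assume that $R=S$. For each $q\notin\fn$, write $\xi_q=h_q\circ\varphi_\fn$ with $h_q\in(P\oplus R^\fn)^*$. If $\fa$ is disjoint from $\fn$, the graph of $(h_q)_{q\in\fa}$ is a complement of $R^\fa$ in $P\oplus R^{\fn\fa}$, and it contains $\im(\varphi_{\fn\fa})$. Hence we get decompositions
\[
M_{\fn\fa}=M_\fn\oplus R^\fa
\]
which are compatible as $\fa$ varies. Given $\epsilon$, let $\alpha_\fb$ be the restriction of $\epsilon_{\fn\fb}$ to the summand $M_\fn$. Writing $e_\fc$ for the exterior product of the $e_q$ with $q\in\fc$, we have
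\[
\epsilon_{\fn\fb\fc}(y\wedge e_\fc)=\alpha_\fb(y)\qquad\text{for }y\in\bigwedge\nolimits^{\rho+\nu(\fn\fb)}M_\fn .
\]
The exterior algebra of $M_{\fn\fa}$ is $\bigoplus_{\fc\subseteq\fa}(\bigwedge M_\fn)\wedge e_\fc$. So this formula determines $\epsilon$ at the vertices containing $\fn$. Conversely, for arbitrary $\alpha_\fb$ it defines compatible forms at these vertices. Since these vertices are cofinal, the lemma follows.
\end{proof}

\begin{proposition}\label{free}
Suppose that the $x_q$ generate $N$.
\begin{itemize}
\item[(1)] $\St_r(\cQ,S)$ is a free $S$-module with basis the reduction of $\delta$.
\item[(2)] The kernel of $\bigoplus_{q\in\cQ}R[q]\to N$, $[q]\mapsto x_q$, is generated by the elements
\[
\sum_{j=1}^{\nu}(-1)^j\delta_{\fn/q_j}(y)[q_j],\qquad \fn=(q_1,\ldots,q_\nu),\quad y\in\bigwedge\nolimits^{r+\nu-1}M_\fn .
\]
\end{itemize}
On the other hand, if the $x_q$ do not generate $N$, $\cQ$ is infinite and $S$ is finite, then $\St_r(\cQ,S)$ is infinite.
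\end{proposition}

\begin{proof}
If $N_\fn=0$, then $\varphi_\fn$ is a split injection. So $M_\fn$ is free of rank $r+\nu(\fn)$, and $\delta_\fn$ is a basis of its forms of top degree. Only the factor $\fb=\emptyset$ survives in Lemma \ref{product}, which proves (1).

The relations among the $x_q$ with $q\in\fn$ are the elements $\sum h(e_q)[q]$ with $h\in M_\fn^*$. The functional $h=\delta_\fn(y\wedge-)$ gives the element in (2), up to sign. Every relation is supported on a vertex with $N_\fn=0$, and there every non-zero $h$ has this form. This proves (2).

For the last assertion, take a full vertex $\fn$ and put $j:=\dim_\Bbbk N_\fn\otimes\Bbbk\geq1$. Then $\dim_\Bbbk M_\fn\otimes\Bbbk=r+\nu(\fn)+j$. Since $\Bbbk$ embeds in $S$, each of the infinitely many factors with $\nu(\fb)=j$ in Lemma \ref{product} is non-zero.
\end{proof}

Now let $\cQ_1\supseteq\cQ_2\supseteq\cdots$ be subsets of $\cQ$. Let $N^{(m)}$ be the submodule generated by the $x_q$ with $q\in\cQ_m$, and put $N^\vis:=\bigcap_mN^{(m)}$. Since $N$ is compact, for each $j$ we have
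\begin{equation}\label{chev}
N^{(m)}+J_jN=N^\vis+J_jN\qquad\text{for all large }m.
\end{equation}
Following \cite[Definition 3.1.6]{MR1}, we define
\[
\oSt_\rho(\cQ_\bullet):=\varprojlim_j\varinjlim_m\St_\rho(\cQ_m,S_j).
\]
Let $\epsilon=(\epsilon^{(j)})_j$ be an element of this module. The ideals $I_i(\epsilon^{(j)}|_{\cQ_m})$ of the finite ring $S_j$ decrease with $m$, so they stabilize. The stable ideals form a surjective inverse system, and we denote its limit by $I_i(\epsilon)\subseteq R$. Then $I_i(a\epsilon)=aI_i(\epsilon)$ for $a\in R$. By Lemma \ref{fitt} and \eqref{chev}, the image $\overline\delta\in\oSt_r(\cQ_\bullet)$ of $\delta$ satisfies
\begin{equation}\label{deltabar}
I_i(\overline\delta)=\Fitt_i(N,N^\vis).
\end{equation}

\begin{proposition}\label{limit}
Adjoin to the datum finitely many new indices, forming a vertex $\fx$, whose classes generate $N^\vis$. Suppose that $\Alt^l(M_\fx,R)=0$ for all $l>\rho+\nu(\fx)$. Then there is an isomorphism
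\[
\oSt_\rho(\cQ_\bullet)\simeq\Alt^{\rho+\nu(\fx)}(M_\fx,R),
\]
under which the restriction of any $\epsilon\in\St_\rho(\cQ_1\sqcup\fx,R)$ corresponds to $\epsilon_\fx$.
\end{proposition}

\begin{proof}
Consider the restriction and evaluation maps
\begin{equation}\label{zigzag}
\St_\rho(\cQ_m,S_j)\longleftarrow\St_\rho(\cQ_m\sqcup\fx,S_j)\longrightarrow\Alt^{\rho+\nu(\fx)}(M_\fx,S_j).
\end{equation}
Let $m$ be large in terms of $j$. By \eqref{chev}, both $\fx$ and some vertex $\fn$ of $\cQ_m$ are full for $S_j$ in $\cQ_m\sqcup\fx$. By Lemma \ref{product}, both maps are then surjective.

For $l>\rho+\nu(\fx)$, the finite modules $\Alt^l(M_\fx,S_j)$ have inverse limit zero, and they all vanish when $l$ is large. So for each $j$ there is $j'\geq j$ such that
\[
\Alt^l(M_\fx,S_{j'})\to\Alt^l(M_\fx,S_j)\quad\text{is zero for all }l>\rho+\nu(\fx).
\]
Take $m$ and $\fn$ as above for $j'$. The proof of Lemma \ref{product} gives
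\[
(M_\fn\otimes S_{j'})\oplus S_{j'}^{\,\fx}\simeq M_{\fx\fn}\otimes S_{j'}\simeq(M_\fx\otimes S_{j'})\oplus S_{j'}^{\,\fn}.
\]
Hence $\bigwedge^lM_\fn\otimes S_{j'}$ is a direct summand of a sum of modules $\bigwedge^{l'}M_\fx\otimes S_{j'}$ with $l'\geq l+\nu(\fx)-\nu(\fn)$. Thus $\Alt^l(M_\fn,S_{j'})\to\Alt^l(M_\fn,S_j)$ is zero for all $l>\rho+\nu(\fn)$.

By Lemma \ref{product}, an element of $\St_\rho(\cQ_m\sqcup\fx,S_{j'})$ which vanishes at $\fx$ or at $\fn$ therefore reduces to zero over $S_j$. So after taking the direct limit over $m$, the maps \eqref{zigzag} are surjections of inverse systems whose kernels are pro-zero. Such maps induce isomorphisms on inverse limits.
\end{proof}

\section{Selmer Structures}

In this section we attach a datum to $(T,\cF)$ and compare its modules $M_\fn$ with Selmer groups.

The Selmer structure $\cF$ consists of a finite set $\Sigma$ of places, containing the infinite places, the primes above $p$ and the ramified primes, and of arbitrary submodules $H^1_\cF(K_v,T)\subseteq H^1(K_v,T)$ for $v\in\Sigma$. Outside $\Sigma$ the condition is the unramified one. The dual conditions $H^1_{\cF^*}(K_v,A)$ are the annihilators under local duality. Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $\Sigma$, and put $G:=\Gal(K_\Sigma/K)$ and $G_v:=G_{K_v}$. Let $Z^1_{\cF^*}(G,A)$ be the group of cocycles with class in $H^1_{\cF^*}(K,A)$, so that
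\[
X^\square=Z^1_{\cF^*}(G,A)^\vee .
\]
The sequence \eqref{crowell} is the dual of $0\to A^G\to A\to Z^1_{\cF^*}(G,A)\to H^1_{\cF^*}(K,A)\to0$.

Let $\Gamma$ be $G$ or one of the $G_v$. Recall that $H^i(\Gamma,V/\fm V)$ is finite. It vanishes for $i\geq3$ if $\Gamma=G_v$ with $v$ finite, and also if $\Gamma=G$ and either $p$ is odd or $K$ is totally imaginary \cite[Chapters VII and VIII]{NSW}. Write $C^i(\Gamma,-)$ for continuous inhomogeneous cochains and $\mathrm d$ for their differential.

\begin{lemma}\label{minimal}
The complex $C=(C^i(\Gamma,V))_{i\geq1}$, which has no term in degree zero, is a direct sum $D\oplus L$. Here $D$ is contractible, and $L$ is a complex of free modules of finite rank whose differentials vanish modulo $\fm$. If $E$ is a finitely generated $R$-module or $E=R^\vee$, then $C^i\otimes E=C^i(\Gamma,V\otimes E)$.
\end{lemma}

\begin{proof}
The $R$-linear functor $E\mapsto C^i(\Gamma,V\otimes E)$ is exact on finitely generated modules. So it equals $C^i\otimes-$, and $C^i$ is flat and $\fm$-adically complete. The case $E=R^\vee$ follows by a direct limit.

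By flatness and completeness, any lift of a basis of $C^i\otimes\Bbbk$ is a topological basis of $C^i$. Choose bases of the spaces $C^i\otimes\Bbbk$ of the form $\mathcal B^i\sqcup\mathrm d\mathcal B^{i-1}\sqcup\mathcal Z^i$, where $\mathcal B^0=\emptyset$ and $\mathcal Z^i$ is a finite set of cocycles. Lift the $\mathcal B^i$, and let $D$ be the closed subcomplex generated by the lifts. Then $D$ is contractible, and $C/D$ has the properties required of $L$. The sequence $0\to D\to C\to C/D\to0$ splits in each degree, so it splits because $D$ is contractible.
\end{proof}

The map $\mathrm d$ is injective on $D^1\otimes E$. Hence $Z^1(\Gamma,V\otimes E)$ is the kernel of $\mathrm d$ on $L^1\otimes E$. In particular, $Z^1(\Gamma,A)^\vee$ is finitely generated.

\begin{definition}
A \emph{chain} on $\Gamma$ is a finite formal sum $c=\sum t_j[g_j]$ with $t_j\in T(-1)$ and $g_j\in\Gamma$. For $b\in C^1(\Gamma,V\otimes E)$ we put
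\[
c(b):=\sum\langle t_j,b(g_j)\rangle\in E,\qquad \partial c:=\sum(g_j^{-1}-1)t_j\in T(-1).
\]
Thus $c(\mathrm da)=\langle\partial c,a\rangle$ for $a\in V\otimes E$. We call $c$ a \emph{cycle} if $\partial c=0$.
\end{definition}

A chain defines an element of $\Hom_R(Z^1(\Gamma,A),R^\vee)=Z^1(\Gamma,A)^\vee$.

\begin{lemma}\label{dense}
Let $\Gamma_0$ be a dense subset of $\Gamma$. Every element of $Z^1(\Gamma,A)^\vee$ is defined by a chain supported on $\Gamma_0$.
\end{lemma}

\begin{proof}
These chains define a submodule of a finitely generated module, hence a closed submodule. Its annihilator consists of the cocycles which vanish on $\Gamma_0$, so it is zero.
\end{proof}

In particular, each element of $H^1(K_v,T)=H^1(K_v,A)^\vee$ is defined by a cycle on $G_v$. For $v\in\Sigma$, choose a finite list $\lambda_v$ of cycles which define generators of $H^1_\cF(K_v,T)$. We take $\lambda_v$ empty if $p$ is odd and $v$ is infinite. Let $\lambda$ be the disjoint union of the $\lambda_v$, regarded as a list of cycles on $G$. Then
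\[
Z^1_{\cF^*}(G,A)=\{z\in Z^1(G,A)\mid\lambda(z)=0\}.
\]

\begin{definition}\label{seldatum}
Fix a decomposition as in Lemma \ref{minimal} for $\Gamma=G$. The \emph{Selmer datum} of $(T,\cF)$ is the map
\[
\varphi:=(\mathrm d,\lambda)\colon Q:=L^1\to P:=L^2\oplus R^\lambda,
\]
together with the functionals $\xi_c:=c|_{L^1}$ for $c$ in a given family of chains on $G$. From now on, $r$, $M_\fn$ and $x_c$ refer to this datum.
\end{definition}

The kernel of $\varphi\otimes R^\vee$ is $Z^1_{\cF^*}(G,A)$. So the module of the Selmer datum is $X^\square$, the class $x_c$ is the functional defined by $c$, and $\partial x_c=\partial c$. Removing the contractible summand $D$, we see that for any finitely generated $E$,
\begin{equation}\label{explicit}
\frac{Z^2(G,V\otimes E)\oplus E^\lambda\oplus E^\fn}{\{(\mathrm db,\lambda(b),\fn(b))\mid b\in C^1(G,V\otimes E)\}}=\ker\bigl(M_\fn\otimes E\xrightarrow{\ \mathrm d\ }L^3\otimes E\bigr).
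\end{equation}
If $p$ is odd or $K$ is totally imaginary, then $L^3=0$, and \eqref{explicit} with $E=R$ describes $M_\fn$ without reference to $L$. The results below hold for every choice of $L$ and $\lambda$.

\begin{definition}
The module of \emph{divisors} is $\Div:=\bigoplus_\fQ T(-1)[\fQ]$, where $\fQ$ runs over all the primes of $K_\Sigma$ not above $\Sigma$. We regard $t[\fQ]$ as the chain $t[\Fr_\fQ]$, and put $\Div^0:=\ker(\partial\colon\Div\to T(-1))$.

Let $J\subseteq\fm$ be an open ideal. A set of divisors of the form $t[\fQ]$ is \emph{$J$-admissible} if at most one $\fQ$ occurs above each prime of $K$, and the vectors $t$ which occur with a given $\fQ$ are part of a basis of $T(-1)$ and are fixed by $\Fr_\fQ$ modulo $J$.
\end{definition}

Let $\fn$ be a $J$-admissible vertex and $E$ a finite $R/J$-module. Restriction to inertia at $\fQ$ gives the residue map $H^1(K,T\otimes E)\to(T(-1)\otimes E)^{\Fr_\fQ=1}$. Define $H^1_{\cF^\fn}(K,T\otimes E)$ by the following local conditions:
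\begin{itemize}
\item at $v\in\Sigma$, the image of $H^1_\cF(K_v,T)\otimes E$;
\item below a prime $\fQ$ occurring in $\fn$, the classes with residue in $\sum_{t[\fQ]\in\fn}t\otimes E$;
\item elsewhere, the unramified classes.
\end{itemize}

\begin{proposition}\label{duality}
There is a surjection
\[
\Hom_R(M_\fn,E)\to H^1_{\cF^\fn}(K,T\otimes E),
\]
functorial in $E$ and $\fn$, whose kernel does not depend on $\fn$. The image of $h$ has residue $\sum_{t[\fQ]\in\fn}t\otimes h(e_{t[\fQ]})$ at $\fQ$.
\end{proposition}

\begin{proof}
Let $W:=V\otimes E^\vee$ be the Cartier dual of $T\otimes E$. Let $\Sigma'$ consist of $\Sigma$ and the primes below $\fn$, and put $G':=\Gal(K_{\Sigma'}/K)$. For $v\in\Sigma$ put $\Gamma_v:=G_v$. For $v$ below a prime $\fQ$ of $\fn$, let $\Gamma_v\simeq\widehat\bZ$ be the unramified quotient of $G_v$, mapped to $G$ by means of $\fQ$, and let $\lambda_v$ be the list of members of $\fn$ above $v$. All these chains are cycles modulo $J$. So we can form the mapping fibres
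\[
U:=\mathrm{fib}\bigl(C^\bullet(G,W)\to(E^\vee)^{\lambda\sqcup\fn}[-1]\bigr),\qquad U_v:=\mathrm{fib}\bigl(C^\bullet(\Gamma_v,W)\to(E^\vee)^{\lambda_v}[-1]\bigr).
\]
Here degree zero is included, and we use Tate cochains at the infinite places.

The fibre of $U\to\bigoplus_{v\in\Sigma'}U_v$ is quasi-isomorphic to the fibre of $C^\bullet(G,W)\to\bigoplus_{v\in\Sigma'}C^\bullet(\Gamma_v,W)$. By excision, inflation identifies its cohomology with the compactly supported cohomology $H^i_c(G',W)$. By global duality this is $H^{3-i}(G',T\otimes E)^\vee$, compatibly with local duality. See \cite[II.2.3, II.2.9, II.3.3]{Mi} for these two facts. We obtain an exact sequence
\[
\bigoplus_{v\in\Sigma'}H^1(U_v)\to H^1(G',T\otimes E)^\vee\to H^2(U)\to\bigoplus_{v\in\Sigma'}H^2(U_v)\to H^0(K,T\otimes E)^\vee .
\]

The group $H^1(U_v)$ is the kernel of $\lambda_v$ on $H^1(\Gamma_v,W)$, and it is the annihilator of the local condition $\cF^\fn$ at $v$. For $v\in\Sigma$ this holds by the choice of $\lambda_v$. For $v\notin\Sigma$ it holds because the local pairing of a class $c$ with an unramified cocycle $z$ is, up to a universal sign, the pairing of the residue of $c$ with $z(\Fr_\fQ)$. For $v\notin\Sigma$ we also have $H^2(U_v)=0$, since $H^2(\widehat\bZ,W)=0$ and the vectors in $\lambda_v$ are part of a basis. Thus the sequence
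\begin{equation}\label{four}
0\to H^1_{\cF^\fn}(K,T\otimes E)^\vee\to H^2(U)\to\bigoplus_{v\in\Sigma}H^2(U_v)\to H^0(K,T\otimes E)^\vee
\end{equation}
is exact.

By \eqref{explicit}, $H^2(U)$ is the kernel of $M_\fn\otimes E^\vee\to L^3\otimes E^\vee$. Since $M_\fn\otimes E^\vee=\Hom_R(M_\fn,E)^\vee$, the dual of the first map in \eqref{four} gives the required functorial surjection. The maps to $L^3\otimes E^\vee$ and to $\bigoplus_{v\in\Sigma}H^2(U_v)$ do not involve the coordinates indexed by $\fn$. Hence the cokernel of $H^1_{\cF^\fn}(K,T\otimes E)^\vee\to M_\fn\otimes E^\vee$ is the same as for $\fn=\emptyset$.

Finally, let $v\in\Sigma'\setminus\Sigma$. The composite $H^1(\Gamma_v,W)\to H^2_c(G',W)\to H^2(U)$ sends $z$ to $\pm\sum_{q\in\lambda_v}e_q\otimes q(z)$. Together with the description of the local pairing above, this gives the residue formula up to a universal sign. We absorb this sign into the map.
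\end{proof}

In the cartesian case the kernel can be removed. Recall from \cite[Definition 3.9]{Sak} that for a finite Gorenstein quotient $S$, the structure $\cF$ is cartesian on $T\otimes S$ if an embedding $\Bbbk\to S$ induces injections $H^1_{/\cF}(K_v,T/\fm T)\to H^1_{/\cF}(K_v,T\otimes S)$ for all $v\in\Sigma$. Here $H^1_{/\cF}:=H^1/H^1_\cF$.

\begin{corollary}\label{cartesian}
Suppose that $p$ is odd, that $H^0(K,T/\fm T)=0$, and that for each $j$ the ring $S_j$ is Gorenstein and $\cF$ is cartesian on $T\otimes S_j$. Then $P$ has a direct summand $P^\flat\supseteq\varphi(Q)$ such that the modules $M^\flat_\fn$ of the datum $\varphi\colon Q\to P^\flat$ satisfy
\[
\Hom_R(M_\fn^\flat,E)\simeq H^1_{\cF^\fn}(K,T\otimes E).
\]
In particular, if $\fn$ is $J_j$-admissible, then $\Alt^l(M^\flat_\fn,S_j)$ is the exterior bidual $\bigcap^l_{S_j}H^1_{\cF^\fn}(K,T\otimes S_j)$.
\end{corollary}

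\begin{proof}
We have $L^3=0$, and the infinite places do not contribute to \eqref{four}. For finite $v\in\Sigma$, the analogue of \eqref{explicit} for $G_v$ gives $H^2(U_v)=\Omega_v\otimes E^\vee$, where
\[
\Omega_v:=\bigl(Z^2(G_v,V)\oplus R^{\lambda_v}\bigr)/C^1(G_v,V)
\]
is finitely generated. Write $U_v(E^\vee)$ for $U_v$. The sequence $0\to\fm S_j\to S_j\to\Bbbk\to0$ gives an exact sequence
\[
H^1(U_v(S_j))\to H^1(U_v(\Bbbk))\to\Omega_v\otimes\fm S_j\to\Omega_v\otimes S_j .
\]
The first map is dual to the injection in the cartesian condition, so the last map is injective. Hence $\Omega_v\otimes S_j$ is free over $S_j$ for all $j$, and $\Omega:=\bigoplus_v\Omega_v$ is free over $R$.

By \eqref{four} with $E=\Bbbk$ and Nakayama's lemma, the restriction map $P\to M_\emptyset\to\Omega$ is surjective. Let $P^\flat$ be its kernel. Then $0\to M_\fn^\flat\to M_\fn\to\Omega\to0$ is split exact, and \eqref{four} identifies $H^1_{\cF^\fn}(K,T\otimes E)^\vee$ with $M^\flat_\fn\otimes E^\vee$. The last assertion holds because finitely generated $S_j$-modules are reflexive.
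\end{proof}

\begin{remark}\label{flat}
The datum $Q\to P^\flat$ has the same module $X^\square$ and the same classes $x_c$ as the Selmer datum. All the statements and proofs below apply to it unchanged, with $r$ replaced by its rank $r^\flat$. By the residue formula, $e_q$ is a coordinate of the singular localization map. So the Stark systems of this datum over $S_j$, on a $J_j$-admissible set, are Stark systems in the sense of \cite[Section 4.1]{Sak}, up to the normalization of signs. If $H_0=0$, then
\[
r^\flat+d=\dim_\Bbbk M^\flat_\emptyset\otimes\Bbbk-\dim_\Bbbk X^\square\otimes\Bbbk+d=\dim_\Bbbk H^1_\cF(K,T/\fm T)-\dim_\Bbbk H^1_{\cF^*}(K,A[\fm]),
\]
which is the core rank $\chi(\cF)$.
\end{remark}

\section{Framed Stark Systems}

In this section $K$, $p$, $R$, $T$ and $\cF$ are arbitrary.

\begin{definition}
The module of \emph{framed Stark systems} is $\St^\square(T,\cF):=\St_r(\Div,R)$, formed with the Selmer datum of $(T,\cF)$.
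\end{definition}

For a quotient $S$ of $R$, let $\cF_S$ be the image of $\cF$ on $T\otimes S$. We form its Selmer datum with the reductions of $L$ and $\lambda$.

\begin{theorem}\label{main1}
The $R$-module $\St^\square(T,\cF)$ is free of rank one. For every quotient $S$ of $R$, reduction induces an isomorphism
\[
\St^\square(T,\cF)\otimes_RS\simeq\St^\square(T\otimes S,\cF_S),
\]
and the image $\epsilon_S$ of $\epsilon$ satisfies $I_i(\epsilon_S)=I_i(\epsilon)S$.
\end{theorem}

\begin{proof}
By the Chebotarev density theorem, the elements $\Fr_\fQ$ are dense in $G$. So $\Div\to X^\square$ is surjective by Lemma \ref{dense}, and $\delta$ is a basis by Proposition \ref{free} (1). The same holds over $S$. The reduction of $\delta_\fn$ depends only on the reduction of $\fn$. It is zero if two members of $\fn$ have the same reduction, and otherwise it is the corresponding member of the determinant system over $S$. This proves the remaining assertions.
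\end{proof}

To pass from $X^\square$ to $X$, we use the following lemma. Put $B:=\partial(\Div)=\ker(T(-1)\to H_0)$.

\begin{lemma}\label{gauge}
Suppose that $\pd_RH_0\leq2$. Then $B\otimes\Frac(R)$ is free of some rank $e$, and there is a vertex $\fw$ of $e$ divisors whose boundaries $\partial\fw$ are linearly independent. The ideal $\Fitt_0(B/\langle\partial\fw\rangle)$ is generated by a non-zero-divisor $f$. The module $X$ injects into $X^\square_\fw$, and
\[
\Fitt_0(X^\square_\fw/X')=f\Fitt_0(X/X')
\]
for every submodule $X'\subseteq X$. If $\pd_RH_0\leq1$, we can take $\partial\fw$ to be a basis of $B$ and $f=1$.
\end{lemma}

\begin{proof}
We have $\pd_RB\leq1$. So $B$ has a rank $e$, and contains a free submodule of rank $e$ with torsion quotient \cite[1.4.3 and 1.4.6]{BH}. This gives $\fw$. The torsion module $B/\langle\partial\fw\rangle$ has projective dimension at most one. Hence it is the cokernel of an injective square matrix, whose determinant we call $f$. By \eqref{crowell} we have an exact sequence
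\[
0\to X/X'\to X^\square_\fw/X'\to B/\langle\partial\fw\rangle\to0 .
\]
The middle term therefore has a block triangular presentation, whose diagonal blocks are a presentation of $X/X'$ and this square matrix. Its maximal minors give the formula. If $\pd_RH_0\leq1$, then $B$ is free.
\end{proof}

Note that $f$ depends only on the Galois module $T$ and on $\partial\fw$. We can now state the control theorem.

\begin{theorem}\label{main2}
Let $\epsilon$ be a basis of $\St^\square(T,\cF)$ and $i$ a non-negative integer.
\begin{itemize}
\item[(1)] We have $I_i(\epsilon)=\Fitt_i(X^\square)$.
\item[(2)] Let $\mathrm{Prin}(\epsilon)\subseteq\Div$ be the submodule generated by the divisors
\[
\sum_{j=1}^\nu(-1)^j\epsilon_{\fn/q_j}(y)\,q_j,\qquad\fn=(q_1,\ldots,q_\nu),\quad y\in\bigwedge\nolimits^{r+\nu-1}M_\fn .
\]
Then $\mathrm{Prin}(\epsilon)\subseteq\Div^0$, and
\[
H^1_{\cF^*}(K,A)^\vee\simeq\Div^0/\mathrm{Prin}(\epsilon).
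\]
\item[(3)] If $\pd_RH_0\leq2$, and $\fw$ and $f$ are as in Lemma \ref{gauge}, then
\[
\Fitt_i\bigl(H^1_{\cF^*}(K,A)^\vee\bigr)=f^{-1}\sum_{\fn\subseteq\Div^0,\ \nu(\fn)\leq i}\im(\epsilon_{\fw\fn}).
\]
If $\pd_RH_0\leq1$, this ideal equals $I_{i+e}(\epsilon)$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\epsilon=\delta$. Since $\Div\to X^\square$ is surjective, Lemma \ref{fitt} gives (1). By Proposition \ref{free} (2), the kernel of this map is $\mathrm{Prin}(\epsilon)$. By \eqref{crowell}, the inverse image of $X$ is $\Div^0$. This proves (2).

The family $(\delta_{\fw\fn})_\fn$ is the determinant system of the datum $\varphi_\fw$ indexed by $\Div^0$. The module of this datum is $X^\square_\fw$, and its classes $x_q$ generate $X$. By Lemmas \ref{fitt} and \ref{gauge}, the sum in (3) is
\[
\Fitt_i(X^\square_\fw,X)=f\Fitt_i(X,X)=f\Fitt_i(X).
\]
If $\pd_RH_0\leq1$, then $X^\square\simeq X\oplus R^e$, so $\Fitt_i(X)=\Fitt_{i+e}(X^\square)$.
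\end{proof}

\begin{remark}
No theory which is compatible with base change can give the Fitting ideals of $X$ itself for all $T$. To see this, let $R=\bZ_p$ and $A=(\bQ_p/\bZ_p)(\psi)$, where $\psi$ is a non-trivial character congruent to $1$ modulo $p$. Then $H^1_{\cF^*}(K,A[p])\to H^1_{\cF^*}(K,A)[p]$ is surjective, and its kernel $A^G/pA^G$ has order $p$. So the Fitting ideals of $X$ do not commute with reduction modulo $p$.
\end{remark}

\section{Stark Systems on Auxiliary Primes}

In this section we keep only admissible vertices, at which Proposition \ref{duality} applies.

\begin{definition}
An \emph{auxiliary system} is a sequence $\cQ_1\supseteq\cQ_2\supseteq\cdots$ in which $\cQ_m$ is an infinite $J_m$-admissible set of divisors. We put
\[
X^\vis:=\bigcap_m\langle x_q\mid q\in\cQ_m\rangle\subseteq X^\square .
\]
Since $\partial(X^\vis)\subseteq\bigcap_mJ_mT(-1)=0$, we have $X^\vis\subseteq X$. We define $Y:=X/X^\vis$.
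\end{definition}

By Pontryagin duality, $Y^\vee$ consists of the classes of those $z\in Z^1_{\cF^*}(G,A)$ for which there is an $m$ with $q(z)=0$ for all $q\in\cQ_m$.

Fix an auxiliary system, and a list $\fx$ of chains whose classes generate $X^\vis$. Let $e$ be the maximum, over the associated primes $\fp$ of $R$, of the minimal number of generators of $(X^\square/X^\vis)_\fp$. Put
\[
\oSt(T,\cF,\cQ_\bullet):=\oSt_{r+e}(\cQ_\bullet).
\]
If $\pd_RH_0\leq2$ and $Y$ is torsion, then $e$ is the integer of Lemma \ref{gauge}.

\begin{theorem}\label{main3}
\begin{itemize}
\item[(1)] We have $\oSt_\rho(\cQ_\bullet)=0$ for $\rho>r+e$, and
\[
\oSt(T,\cF,\cQ_\bullet)\simeq\Alt^{r+e+\nu(\fx)}(M_\fx,R)\neq0 .
\]
If $R$ is factorial, this module is free of rank one.
\item[(2)] Suppose that $\pd_RH_0\leq2$ and that $Y$ is torsion. Then there is an isomorphism
\[
\Fitt_0(Y)^{-1}\simeq\oSt(T,\cF,\cQ_\bullet),\quad\alpha\mapsto\epsilon^\alpha,\qquad\text{such that}\quad I_i(\epsilon^\alpha)=\alpha\Fitt_i(X,X^\vis)
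\]
for all $i$. The equality $I_i(\epsilon^1)=\Fitt_i(X)$ always holds for $i=0$. It holds for all $i$ if and only if $Y=0$, and in that case $\epsilon^1$ is a basis.
\item[(3)] Suppose that $H_0=0$. If $Y=0$, then $\St_{r+d}(\cQ_m,S_m)$ is free of rank one over $S_m$ for every $m$. If $Y\neq0$, it is not finitely generated for any sufficiently large $m$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) For a prime $\fp$ with residue field $\kappa(\fp)$, we have
\[
\dim M_\fx\otimes\kappa(\fp)=r+\nu(\fx)+\dim(X^\square/X^\vis)\otimes\kappa(\fp).
\]
A finitely generated module has non-zero dual if and only if its support contains an associated prime of $R$. So $\Alt^l(M_\fx,R)$ is zero for $l>r+e+\nu(\fx)$, and non-zero for $l=r+e+\nu(\fx)$. Now apply Proposition \ref{limit}. If $R$ is factorial, the resulting module is reflexive of rank one, hence free.

(2) Take $\fw$ and $f$ as in Lemma \ref{gauge}, and put $\rho:=r+e$ and $l:=\rho+\nu(\fx)$. The datum $\varphi_\fw$ has rank $\rho$ and module $X^\square_\fw$. By \eqref{chev}, we have $(X^\square_\fw)^\vis=X^\vis$. The quotient $X^\square_\fw/X^\vis$ is torsion, with Fitting ideal $f\Fitt_0(Y)$.

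Over $\Frac(R)$, the cokernel of $\varphi_{\fw\fx}^*$ is zero and the cokernel of $\varphi_\fx^*$ is free of rank $e$. So $M_{\fw\fx}$ and $M_\fx$ both become projective of rank $l$, and the surjection $M_{\fw\fx}\to M_\fx$ has torsion kernel. By Lemma \ref{fitt} we obtain
\[
\Alt^l(M_\fx,R)=\Alt^l(M_{\fw\fx},R)=\bigl(f\Fitt_0(Y)\bigr)^{-1}\delta_{\fw\fx}.
\]

Pull-back along the surjections $M_{\fw\fn}\to M_\fn$ maps Stark systems of rank $\rho$ for $\varphi$ to Stark systems of rank $\rho$ for $\varphi_\fw$. It preserves the ideals $I_i$ and commutes with the maps \eqref{zigzag}. By Proposition \ref{limit}, it therefore identifies the two modules $\oSt_\rho(\cQ_\bullet)$ with each other and with the module above. Let $\epsilon^\alpha$ correspond to $\alpha f^{-1}\delta_{\fw\fx}$.

Write $\alpha=a/b$ with $b$ a non-zero-divisor. Then $bf\epsilon^\alpha=a\overline\delta$, where $\overline\delta$ is formed with $\varphi_\fw$. By \eqref{deltabar} and Lemma \ref{gauge},
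\[
bf\,I_i(\epsilon^\alpha)=a\Fitt_i(X^\square_\fw,X^\vis)=af\Fitt_i(X,X^\vis).
\]
This proves the formula. If $Y=0$, it gives $I_i(\epsilon^1)=\Fitt_i(X)$. If $Y\neq0$, then $I_i(\epsilon^1)\subseteq\Fitt_0(Y)\subseteq\fm$ for all $i$, while $\Fitt_i(X)=R$ for large $i$.

(3) Choose $\fw$ such that $\partial\fw$ is a basis of $T(-1)$. Then $X^\square_\fw\simeq X$. Let $\fn$ be a vertex of $\cQ_m$. For $a\in V$ the coboundary $\mathrm da$ lies in $L^1$, and
\[
\varphi_{\fw\fn}(\mathrm da)\equiv(0,\langle\partial\fw,a\rangle,0)\pmod{J_m}.
\]
So the elements $e_w$ with $w\in\fw$ vanish in $M_{\fw\fn}\otimes S_m$, and
\begin{equation}\label{unframe}
M_{\fw\fn}\otimes S_m=M_\fn\otimes S_m .
\end{equation}
Hence we may compute $\St_{r+d}(\cQ_m,S_m)$ with the datum $\varphi_\fw$, whose rank is $r+d$. By \eqref{chev}, the $x_q$ with $q\in\cQ_m$ generate $X^\square_\fw$ for all $m$ if and only if $Y=0$. Now apply Proposition \ref{free}.
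\end{proof}

\begin{remark}\label{recover}
Suppose that $H_0=0$ and $Y=0$. By \eqref{unframe} and Proposition \ref{free} (1), the map $\epsilon\mapsto(\epsilon_{\fw\fn}\bmod J_m)$ is an isomorphism
\[
\St^\square(T,\cF)\simeq\varprojlim_m\St_{r+d}(\cQ_m,S_m)=\oSt(T,\cF,\cQ_\bullet).
\]
Now suppose that $T$ and the reductions of $\cF$ satisfy the assumptions of \cite[Section 5]{Sak}. By (H.2), $T(-1)^{\tau=1}$ is a direct summand of rank one. Let $t$ be a basis. Above each auxiliary prime of \cite{Sak}, choose $\fQ$ such that $\Fr_\fQ$ agrees with $\tau$ at every level at which that prime is used. The divisors $t[\fQ]$ form an auxiliary system, and the existence of a core vertex at each level means that $Y=0$. By Remark \ref{flat}, Theorem \ref{main3} (2) and Theorem \ref{main1} for the datum $Q\to P^\flat$ then give \cite[Theorems 5.4 and 5.6]{Sak}.
\end{remark}

Auxiliary systems always exist, and we can choose one which detects many classes.

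\begin{lemma}\label{maximal}
There is an auxiliary system with the following property. If the class of a cocycle $z$ lies in $Y^\vee$, then $\langle t,z(g)\rangle=0$ whenever $g\in G$ fixes a vector $t\in T(-1)\setminus\fm T(-1)$.
\end{lemma}

\begin{proof}
The classes of all such cycles $t[g]$ generate a submodule of $X$. Choose finitely many of them, $t_1[g_1],\ldots,t_a[g_a]$ with $a\geq1$, which generate it. By the Chebotarev density theorem there are primes $\fQ_{j,n}$, lying above distinct primes of $K$, such that $\Fr_{\fQ_{j,n}}$ fixes $t_j$ modulo $J_n$ and tends to $g_j$ as $n\to\infty$. Put $\cQ_m:=\{t_j[\fQ_{j,n}]\mid 1\leq j\leq a,\ n\geq m\}$. Since cocycles are continuous, $\cQ_\bullet$ has the required property.
\end{proof}

\begin{corollary}\label{homothety}
Suppose that some element of $G$ acts on $V$ as a scalar $u\in R^\times$ with $u\not\equiv1\pmod\fm$. Let $\cF$ be any Selmer structure, and let $\cQ_\bullet$ be as in Lemma \ref{maximal}. Then $\oSt(T,\cF,\cQ_\bullet)$ is free of rank one, and a basis satisfies $I_i(\epsilon)=\Fitt_i(X)$ for all $i$.
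\end{corollary}

\begin{proof}
Let $\Pi$ be the image of $G$ in $\mathrm{Aut}(V)$. Since $u$ is central in $\Pi$, the unit $u-1$ kills $H^0(\Pi,A)$ and $H^1(\Pi,A)$. By Lemma \ref{maximal}, a cocycle with class in $Y^\vee$ vanishes on the kernel of $G\to\Pi$. So $H_0=0$ and $Y=0$, and Theorem \ref{main3} (2) applies.
\end{proof}

\begin{example}
Fix an abelian variety over $K$. By a theorem of Serre (see \cite{Wi}), there is an integer $c\geq1$ such that for every $p$ the Galois image on the $p$-adic Tate module contains the $c$-th powers of all homotheties. If $p-1\nmid c$, then Corollary \ref{homothety} applies to the Tate module, and to its deformation along any finitely ramified abelian pro-$p$ extension. There is no condition on the endomorphism ring, the reduction type or the local conditions.
\end{example}

We now show that (H.3) cannot be deleted from the theorem of \cite{Sak}, even if other auxiliary primes are allowed.

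\begin{example}\label{counter}
Let $p$ be odd, let $\mu$ be the group of $(2p-1)$-th roots of unity in $\overline\bF_p$, and put $k:=\bF_p(\mu)\neq\bF_p$. The degree $[k:\bF_p]$ divides $\#(\bZ/(2p-1))^\times$, which is even and less than $2p$. So this degree is prime to $p$. Let $\sigma$ generate $\Gal(k/\bF_p)$. The group $\Delta:=\mu\rtimes\langle\sigma\rangle$ has order prime to $p$. It spans $\mathrm{End}_{\bF_p}(k)$, so it acts absolutely irreducibly on $k$.

Put $R:=\bF_p[\eta]/(\eta^2)$, $J_m:=0$, $V:=k\otimes_{\bF_p}R$ and $\Pi:=k\rtimes\Delta$. Let $a\in k$ act on $V$ as $1+\eta\theta_a$, where $\theta_a(v):=(av)^p$ for $v\in k$. Since $\zeta^{1-p}=\zeta^p$ for $\zeta\in\mu$, we have $\gamma\theta_a\gamma^{-1}=\theta_{\gamma a}$ for all $\gamma\in\Delta$. So $\Pi$ acts on $V$, and
\[
z(a\gamma):=\eta a\qquad(a\in k,\ \gamma\in\Delta)
\]
is a cocycle. It is not a coboundary, because no $v\in k$ satisfies $(av)^p=a$ for all $a\in k$. But this equation has a solution for each single $a$. Hence the class of $z$ is trivial on every subgroup of order $p$, and therefore on every cyclic subgroup.

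Next we realize $\Pi$ as a Galois group. Embed it in a symmetric group $\mathfrak S_n$, and choose distinct primes $\ell_1,\ell_2\neq p$ congruent to $1$ modulo $\#\Delta$. By Hilbert irreducibility with weak approximation and Krasner's lemma, there is an $\mathfrak S_n$-extension $F_1/\bQ$ in which $p$ splits completely, and in which a prime above $\ell_1$ (resp.\ $\ell_2$) has both decomposition group and inertia group equal to $\mu$ (resp.\ $\langle\sigma\rangle$). Let $\fl_1,\fl_2$ be the primes of $K_1:=F_1^\Pi$ below these two primes. Again by weak approximation, there is a finite extension $K/K_1$ in which $\fl_1$ and $\fl_2$ split completely, and whose completions above the other ramified primes of $F_1/K_1$ contain those of $F_1$.

The conjugates of $\mu$ and $\sigma$ generate $\Pi$, so $\Gal(F_1K/K)=\Pi$. This extension is split above $p$, and among the finite primes it ramifies only above $\fl_1\fl_2$. All its decomposition groups are cyclic.

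Put $T:=V^*(1)$, so that $A\simeq V$. Let $\Sigma$ consist of the places above $p\fl_1\fl_2\infty$, and let $\cF$ impose no condition at $\Sigma$. We check the assumptions of \cite{Sak} other than (H.3).
\begin{itemize}
\item (H.1) holds because $T/\fm T$ is absolutely irreducible of dimension greater than one.
\item The extension $\cH_\infty/K$ is unramified above $\fl_2$, so some $\tau\in G_{\cH_\infty}$ maps to $\sigma$. By the normal basis theorem, it satisfies (H.2).
\item For $v\in\Sigma$ the decomposition group in $\Pi$ is conjugate into $\Delta$, so $T\simeq(T/\fm T)\otimes_{\bF_p}R$ as a $G_v$-module. Hence $H^1_{/\cF}(K_v,T/\fm T)=0$, and $\cF$ is cartesian.
\item By Poitou--Tate duality and the Euler characteristic formula,
\[
\chi(\cF)\geq\dim H^1(G,T/\fm T)-\dim H^2(G,T/\fm T)\geq0 .
\]
\end{itemize}
The class of $z$ is non-zero and is locally trivial at every place. So it lies in $Y^\vee$ for every auxiliary system. By Theorem \ref{main3} (3) and Remark \ref{flat}, the module of Stark systems of rank $\chi(\cF)$ in the sense of \cite{Sak} is not finitely generated.
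\end{example}

\section{$\Lambda$-adic Stark Systems}

Let $\cO$ be the ring of integers of a finite extension of $\bQ_p$, and let $\cT\neq0$ be a free $\cO$-module of finite rank with a continuous, finitely ramified $G_K$-action. Let $K_\infty/K$ be any $\bZ_p$-extension. We take $R=\Lambda:=\cO[[\Gal(K_\infty/K)]]$ and $T:=\cT\otimes_\cO\Lambda$, with an arbitrary Selmer structure $\cF$.

Since $\Lambda$ has global dimension two, Theorem \ref{main2} (3) computes all the Fitting ideals of $X$ from a framed Stark system, with no assumption on $\cT$. The next theorem shows how much the auxiliary primes alone can do. Let $\cQ_\bullet$ be as in Lemma \ref{maximal}.

\begin{theorem}\label{lambda}
The module $Y$ is finitely generated over $\cO$, and $\oSt(T,\cF,\cQ_\bullet)$ is free of rank one over $\Lambda$. A basis $\epsilon$ satisfies
\[
\mathrm{char}_\Lambda(Y)\,I_i(\epsilon)=\Fitt_i(X,X^\vis).
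\]
If $\cT\otimes\bQ_p$ is semisimple, then $Y$ is finite. In this case $I_0(\epsilon)=\Fitt_0(X)$, and $I_i(\epsilon)$ is contained in $\Fitt_i(X)$ with finite index for every $i$. In particular, $\epsilon$ determines the pseudo-isomorphism class of $X$.
\end{theorem}

\begin{proof}
Put $H:=\Gal(K_\Sigma/K_\infty)$ and $A_0:=\cT^\vee(1)$. For a profinite group $U$ and a discrete $U$-module $A'$, let $H^1_{\rm cyc}(U,A')$ be the group of classes of those cocycles $z$ for which $z(g)\in(g-1)A'$ for all $g\in U$.

By Shapiro's lemma, restriction to $H$ and the map $A\to A_0$ dual to $t\mapsto t\otimes1$ give an isomorphism $H^1(G,A)\simeq H^1(H,A_0)$. For $g\in H$, the submodule $\cT(-1)^{g=1}$ is a direct summand of $\cT(-1)$, and its annihilator in $A_0$ is $(g-1)A_0$. Applying Lemma \ref{maximal} to a basis of this summand, we see that $Y^\vee$ injects into $H^1_{\rm cyc}(H,A_0)$. This group equals $H^1_{\rm cyc}(\Pi,A_0)$, where $\Pi$ is the image of $H$ in $\mathrm{Aut}(A_0)$. The compact $p$-adic Lie group $\Pi$ is topologically finitely generated, so $Y$ is finitely generated over $\cO$.

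In particular, $Y$ is a torsion $\Lambda$-module. Since $\Fitt_0(Y)^{-1}=\mathrm{char}_\Lambda(Y)^{-1}$, the freeness and the displayed formula follow from Theorem \ref{main3} (2).

Suppose that $\cT\otimes\bQ_p$ is semisimple, and put $V_0:=\Hom_{\bZ_p}(\cT,\bQ_p(1))$. By Clifford's theorem, $V_0$ is semisimple for $\Pi$ and for its open normal subgroups, and hence for its Lie algebra $\mathfrak h$. So $\mathfrak h$ is reductive, and $V_0=V_1\oplus V_2$ with $V_1:=V_0^{\mathfrak h}$ and $V_2:=\mathfrak hV_0$. Choose an open subgroup $U\subseteq\Pi$ which acts trivially on $V_1$.

A reductive Lie algebra has zero cohomology with coefficients in a semisimple module without invariants \cite[Theorem 10]{HS}. Furthermore, $H^1(U,V_2)$ injects into $H^1(\mathfrak h,V_2)$ by \cite[V.2.4.10]{La}. Hence $H^1(U,V_2)=0$. Let $A_j$ be the image of $V_j$ in $A_0$. Then $H^1(U,A_2)$ is cofinitely generated of corank zero, so it is finite. We also have $H^1_{\rm cyc}(U,A_1)=0$, because $U$ acts trivially on $A_1$.

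Since $A_0$ is isogenous to $A_1\oplus A_2$ and $H^1_{\rm cyc}$ is an additive functor, $H^1_{\rm cyc}(U,A_0)$ has finite exponent. By restriction and corestriction, so has $H^1_{\rm cyc}(\Pi,A_0)$. Thus $Y$ is finite, and $I_i(\epsilon)=\Fitt_i(X,X^\vis)$. This ideal equals $\Fitt_0(X)$ for $i=0$, and it has finite index in $\Fitt_i(X)$ by Lemma \ref{fitt}. Finally, the localizations of the Fitting ideals at the primes of height one determine the rank and the elementary divisors of $X$.
\end{proof}

The finite index in Theorem \ref{lambda} cannot be removed. The following example is the classical one behind the failure of the Hasse norm principle.

\begin{example}
Let $p$ be odd and $K=\bQ$. By \cite{Ya}, some imaginary quadratic field has an unramified extension $F$ with group $(\bZ/p)^2$. Then $F/\bQ$ is Galois with group $\Pi=(\bZ/p)^2\rtimes\langle\sigma\rangle$, where the involution $\sigma$ acts as $-1$. Every decomposition group has cyclic Sylow $p$-subgroup. Put $\mathcal V:=\bZ_p[\Pi/\langle\sigma\rangle]/\bZ_p$ and $\cT:=\Hom(\mathcal V,\bZ_p(1))$. This representation is semisimple, and $A[\fm]\simeq\mathcal V/p\mathcal V$.

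The module $\bF_p[\Pi/\langle\sigma\rangle]$ is projective. Hence $H^0(\Pi,A[\fm])\simeq H^1(\Pi,\bF_p)=0$, and $H^1(\Pi',A[\fm])\simeq H^2(\Pi',\bF_p)$ for every subgroup $\Pi'$. The cup product of two independent characters of $(\bZ/p)^2$ is fixed by $\sigma$, so it gives a non-zero class in $H^2(\Pi,\bF_p)$. It vanishes on every subgroup with cyclic Sylow $p$-subgroup.

We obtain a non-zero class in $H^1(G,A[\fm])\subseteq H^1(G,A)$ which is locally trivial everywhere as a class with coefficients in $A[\fm]$. So $Y\neq0$ for every $\cF$ and every auxiliary system. In Theorem \ref{lambda} we then have $I_i(\epsilon)\subseteq\Fitt_0(Y)\neq\Lambda$ for all $i$, whereas $\Fitt_i(X)=\Lambda$ for large $i$.
\end{example}

\end{document}
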